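\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,caption}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\af}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\df}{\mathfrak d}
\newcommand{\nf}{\mathfrak n}
\newcommand{\tf}{\mathfrak t}
\newcommand{\uf}{\mathfrak u}
\newcommand{\sfr}{\mathfrak s}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\GG}{\mathfrak G}
\newcommand{\A}{\mathcal A}
\newcommand{\Lu}{\mathrm L}
\newcommand{\Ru}{\mathrm R}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{co}{Corollary}[section]

\title{Flat Lorentzian Lie groups:\\ A short proof of the complete description}
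\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recent theorem of Boucetta states that a Lie group with a flat left-invariant
Lorentzian metric is of Kundt type and that its Lie algebra lies in one of six
explicit families. We give a short proof that uses only linear algebra and the
theorems of Lie, Engel, Levi and Whitehead. If the derived ideal is nondegenerate,
the algebra has the same form as in Milnor's Riemannian theorem. If it is
degenerate, the algebra is a classical double extension, whose equations decouple
after one choice of null frame. The proof shows that four of the families suffice.
It also shows that the fifth family has to be enlarged: as originally printed, the
list misses a six-dimensional example.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $G$ be a Lie group with a left-invariant pseudo-Riemannian metric $h$. Its Lie
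algebra $\g$ inherits a scalar product $\ip{\cdot}{\cdot}$, and is called
\emph{Euclidean} or \emph{Lorentzian} when the signature is $(+,\dots,+)$ or
$(-,+,\dots,+)$. On left-invariant vector fields, the Levi-Civita connection $\nabla$
is a bilinear product $x\cdot y=\Lu_xy=\Ru_yx$ on $\g$. It is the only product for which
\[
[x,y]=x\cdot y-y\cdot x\qquad\text{and}\qquad \Lu_x\in\so(\g).
\]
We say that $(G,h)$ and $\g$ are \emph{flat} when the curvature vanishes, that is, when
\begin{equation}\label{flat}
\Lu_{[x,y]}=[\Lu_x,\Lu_y],\qquad x,y\in\g .
\end{equation}
Throughout, $\g'=[\g,\g]$ denotes the derived ideal.

Milnor \cite{Milnor} determined the flat Euclidean Lie algebras, and his result was
sharpened in \cite{ABL}. In Lorentzian signature, Aubert and Medina \cite{AM}
introduced double extensions and used them to construct the nilpotent flat algebras.
The same construction accounts for the algebras with degenerate center \cite{ABL} and
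for the non-unimodular ones \cite{BL}. Groups with a timelike left-invariant Killing
field were described in \cite{Leb}. On the geometric side, simply transitive groups of
Lorentz motions were studied in \cite{GM} and flat homogeneous spacetimes in \cite{DI}.

The general case was treated by Boucetta \cite[Theorem 1.1]{B}, whose proof is the only
one we know. It starts from an arbitrary null line preserved by the operators $\Lu_x$,
writes flatness as twelve equations on a Euclidean algebra that need not be a Lie
algebra, and solves them in five cases. We show that this system can be avoided,
because the derived ideal supplies a better null line whenever one is needed.

Following \cite{B}, we call a Lorentzian manifold \emph{of Kundt type} if it carries a
nowhere vanishing null vector field $\xi$ and a $1$-form $\eta$ such that
$\nabla_\xi\xi=0$ and $\nabla_X\xi=\eta(X)\xi$ for every $X\perp\xi$. The families
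$\GG_1,\dots,\GG_6$ are listed in Tables~\ref{t1}--\ref{t6}.

\begin{theo}\label{main}
A flat Lorentzian Lie group $(G,h)$ with $\dim G\ge2$ is of Kundt type, and its Lie
algebra $\g$ is isometrically isomorphic to a member of one of the families
$\GG_1,\dots,\GG_6$. More precisely:
\begin{enumerate}
\item if $\g'$ is Euclidean (possibly zero), then $\g$ is in $\GG_1$;
\item if $\g'$ is Lorentzian, then $\g$ is in $\GG_2$, with $\la=0$ and $n=0$;
\item if $\g'$ is degenerate, then $\g$ is in $\GG_3$ or $\GG_5$.
\end{enumerate}
Conversely, all members of the six families are flat Lorentzian Lie algebras. Up to
isometric isomorphism, $\GG_4\subset\GG_1$ and $\GG_6\subset\GG_5$.
\end{theo}

\noindent\textbf{A correction.} Five of our tables are those of \cite{B}.
Table~\ref{t5} is not: it has the same parameters, but one condition fewer and one
bracket more. This change is necessary. With Table~5 as printed in \cite{B} the
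theorem is false, as we show by an example of dimension six in
Subsection~\ref{ss:example}. The two versions agree in dimensions at most five.

\medskip
The proof has three ingredients. The first is a trace identity, which gives the
solvability of $\g$. The second, and the main one, is Proposition~\ref{dicho}: a
comparison of eigenvalues shows that either $\Lu$ vanishes on $\g'$, or $\g'$ has a
radical $\R e$ with $\Lu_e=0$. The three cases called (U1), (U3) and (NU2) in \cite{B}
then never have to be solved. The third ingredient is a choice of null frame that
makes the data of a double extension block diagonal.

We use no result on flat metrics as a black box, but several steps have known sources.
The trace identity \eqref{trace} and the cohomological argument in
Proposition~\ref{solv} are standard in the theory of left-symmetric algebras; see
\cite{Hel,Seg}. The symmetry of $\Ru_t$ for $t\perp\g'$ and the properties of the
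modular vector appear in \cite{ABL,BL}. Solvability is known, and is quoted without
proof in \cite{B}. The equations \eqref{de1}--\eqref{de2} are those of \cite{AM}. From
\cite{B} we take the statement of Lemma~\ref{FA}, for which we give a shorter proof,
the use of changes of null frame, and the right-invariant field of
Section~\ref{s:kundt}. Sorting metrics by the causal type of $\g'$ is also the
strategy of \cite{B2} in nonzero constant curvature.

Section~\ref{s:prel} contains the preliminaries and Section~\ref{s:first} the main
dichotomy. The algebraic part of Theorem~\ref{main} is proved in
Section~\ref{s:desc}, and the Kundt property in Section~\ref{s:kundt}.
Section~\ref{s:concl} concludes, and Section~\ref{s:tables} contains the tables.

\section{Preliminaries}\label{s:prel}

All spaces are real and finite-dimensional. We use the following classical facts
\cite{Jac}.
\begin{itemize}
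\item (Lie) A representation of a solvable Lie algebra sends the derived ideal to
nilpotent operators.
\item (Engel) A Lie algebra of nilpotent operators on a nonzero space kills a nonzero
vector.
\item (Levi) A non-solvable Lie algebra has a nonzero semisimple subalgebra.
\item (Whitehead) If $\sfr$ is semisimple, $W$ is an $\sfr$-module and a linear map
$c:\sfr\to W$ satisfies $c([x,y])=x\,c(y)-y\,c(x)$, then there is $p\in W$ with
$c(x)=xp$ for all $x$.
\end{itemize}
Note also that \eqref{flat}, for the commutator of any bilinear product, implies the
Jacobi identity. So a product with skew-symmetric left multiplications that satisfies
\eqref{flat} is always the Levi-Civita product of a flat Lie algebra.

\subsection{Skew-symmetric endomorphisms}

On a Euclidean space, a skew-symmetric operator has purely imaginary spectrum, and a
nilpotent operator that is symmetric or skew-symmetric is zero. In a Lorentzian space,
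totally isotropic subspaces have dimension at most one.

Let $e$ be a null (that is, nonzero and isotropic) vector in a Lorentzian space.
Choose a null vector $f$ with $\ip ef=1$, and identify the Euclidean space
$\h=e^\perp/\R e$ with $\{e,f\}^\perp$. The skew-symmetric operators that preserve
$\R e$ are the triples $T=(c,K,p)\in\R\times\so(\h)\times\h$, acting by
\[
Te=ce,\qquad Tx=Kx+\ip px e\quad(x\in\h),\qquad Tf=-cf-p.
\]
If $T$ is nilpotent, then $c=0$ and $K=0$. Commutators are given by
\begin{equation}\label{comm}
[(c,K,p),(c',K',p')]=\bigl(0,\ [K,K'],\ (c+K)p'-(c'+K')p\bigr).
\end{equation}

Let $\nf$ be a Euclidean or Lorentzian space. We call a linear map
$\rho:\tf\to\so(\nf)$ \emph{admissible} if its values commute and have no common
nonzero kernel vector. By skew-symmetry, the second condition says that the images of
the $\rho(t)$ span $\nf$.

\begin{Le}\label{inv}
If $\rho$ is admissible, then some $\rho(t)$ is invertible.
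\end{Le}

\begin{proof}
Split $\nf\otimes\mathbb C$ into joint generalized eigenspaces. The weight $0$ does not
occur, since Engel's theorem would give a common kernel vector. Take $t$ outside the
kernels of the finitely many weights.
\end{proof}

\begin{Le}\label{FA}
Let $F$ and $A$ be operators on a Euclidean space, with $F$ skew-symmetric. If
$[F,A]=A^2-\la A$ for some real $\la\neq0$, then $A^2=\la A$ and $[F,A]=0$.
\end{Le}

\begin{proof}
With $D=F+A$, the hypothesis gives
\[
AD=(F+\la)A\qquad\text{and}\qquad (A-\la)D=F(A-\la).
\]
Let $P$ and $Q$ be the characteristic polynomials of $F$ and $F+\la$. By
Cayley--Hamilton, $A\,Q(D)=0$ and $(A-\la)P(D)=0$. Hence $C=A(A-\la)$ satisfies
$C\,P(D)=C\,Q(D)=0$. The roots of $P$ lie in $i\R$ and those of $Q$ in $\la+i\R$, so
$P$ and $Q$ are coprime. Therefore $C=0$.
\end{proof}

\subsection{Right multiplications and solvability}

In this subsection $\g$ is flat, and Euclidean or Lorentzian. The equation
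$\Lu_{[y,z]}x=[\Lu_y,\Lu_z]x$, read as an identity in $z$, says that
$\Ru_x\Ru_y=\Ru_{y\cdot x}+[\Ru_x,\Lu_y]$. Multiplying by $\Ru_x^{k-1}$ and taking
traces gives $\tr(\Ru_x^k\Ru_y)=\tr(\Ru_x^{k-1}\Ru_{\Ru_xy})$. By iteration,
\begin{equation}\label{trace}
\tr\Ru_x^{k+1}=\tr\Ru_{\Ru_x^kx},\qquad k\ge0 .
\end{equation}

\begin{Le}\label{Rt}
Let $t\perp\g'$. Then $t\cdot t=0$, and $\Ru_t$ is symmetric and nilpotent. If $t$ is
timelike, then $\Ru_t=0$. If $t$ is null, then $t^\perp$ is closed under the product.
\end{Le}

\begin{proof}
We have $0=\ip{[x,y]}t=\ip x{\Ru_ty}-\ip{\Ru_tx}y$, so $\Ru_t$ is symmetric. Its image
lies in $t^\perp$, because $\ip{\Lu_xt}t=0$. By symmetry, $\Ru_tt=0$. Now \eqref{trace}
gives $\tr\Ru_t^k=0$ for all $k\ge2$, so $\Ru_t$ is nilpotent.

It follows that $\Ru_t$ induces zero on the Euclidean space $t^\perp$ when $t$ is
timelike, and on the Euclidean space $t^\perp/\R t$ when $t$ is null. In the first case
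$\Ru_t=0$. In the second, $\ip{x\cdot y}t=-\ip y{\Ru_tx}=0$ for $x,y\in t^\perp$.
\end{proof}

\begin{pr}\label{solv}
The Lie algebra $\g$ is solvable. Consequently $\Lu_y$ is nilpotent for every $y\in\g'$.
\end{pr}

\begin{proof}
Define the modular vector $\mathbf h$ by $\ip{\mathbf h}x=\tr\ad_x=-\tr\Ru_x$. It is
orthogonal to $\g'$, so $\ip{\mathbf h}{\mathbf h}=-\tr\Ru_{\mathbf h}=0$ by
Lemma~\ref{Rt}. Thus $\mathbf h$ is zero or null, and in both cases
$\uf=\mathbf h^\perp$ is closed under the product. For $p\in\uf$, all the vectors
$\Ru_p^kp$ lie in $\uf$, so \eqref{trace} shows that $\Ru_p$ is nilpotent.

Let $\sfr$ be a semisimple subalgebra of $\g$. Then $\sfr\subset\g'\subset\uf$, and
$\Lu$ makes $\uf$ an $\sfr$-module. Whitehead's lemma, applied to the inclusion
$\sfr\to\uf$, gives $p\in\uf$ with $x=\Lu_xp=\Ru_px$ for all $x\in\sfr$. Since $\Ru_p$
is nilpotent, $\sfr=0$. The theorems of Levi and Lie finish the proof.
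\end{proof}

\subsection{Algebras of Milnor type}

Consider an orthogonal sum $\g=\tf\oplus\nf$ and a linear map $\rho:\tf\to\so(\nf)$
with commuting values. Put $t\cdot y=\rho(t)y$ for $t\in\tf$, $y\in\nf$, and let all
other products of the summands vanish. Both sides of \eqref{flat} are zero, so we get a
flat Lie algebra, which we call \emph{of Milnor type}. It is unimodular, and its only
nonzero brackets are $[t,y]=\rho(t)y$.

A \emph{left ideal} is a subspace invariant under every $\Lu_x$. The orthogonal of a
left ideal is a left ideal.

\begin{Le}\label{Lzero}
Let $\g$ be flat, Euclidean or Lorentzian, and suppose that $\Lu$ vanishes on $\g'$.
Then $\g'$ is a left ideal. If $\g'$ is nondegenerate, then $\g$ is of Milnor type,
with $\nf=\g'$ and $\rho$ admissible.
\end{Le}

\begin{proof}
For $y\in\g'$ we have $x\cdot y=[x,y]$, so $\g'$ and $\tf=(\g')^\perp$ are left ideals.
Suppose that $\tf\cap\g'=0$. Then $[\tf,\tf]\subset\tf\cap\g'=0$, so the product is
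commutative on $\tf$. As $t\cdot t=0$ on $\tf$ by Lemma~\ref{Rt}, we get
$\tf\cdot\tf=0$. The operators $\rho(t)=\Lu_t|_{\g'}$ commute by \eqref{flat}. Their
images span $\g'$, since the $[t,y]$ are the only nonzero brackets.
\end{proof}

In the Euclidean case, Proposition~\ref{solv} forces $\Lu$ to vanish on $\g'$. We thus
recover the theorem of \cite{Milnor} in the form given in \cite{ABL}.

\begin{co}\label{milnor}
A flat Euclidean Lie algebra is of Milnor type, with $\rho$ admissible.
\end{co}

\section{The first step: a dichotomy for the derived ideal}\label{s:first}

\begin{pr}\label{dicho}
Let $\g$ be a flat Lorentzian Lie algebra.
\begin{enumerate}
\item If $\g'$ is nondegenerate, then $\g$ is of Milnor type, with $\nf=\g'$ and $\rho$
admissible.
\item If $\g'$ is degenerate, with radical $\R e$, then there is $\la\in\R$ such that
\begin{equation}\label{e}
\Lu_e=0\qquad\text{and}\qquad x\cdot e=\la\ip xe e\quad(x\in\g).
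\end{equation}
\end{enumerate}
\end{pr}

\begin{proof}
Suppose first that $\Lu$ vanishes on $\g'$. The nondegenerate case is
Lemma~\ref{Lzero}. In the degenerate case, the radical $\R e$ of the left ideal $\g'$
is a left ideal, so $x\cdot e=\mu(x)e$ for a linear form $\mu$. Since $\Ru_e$ is
symmetric by Lemma~\ref{Rt}, $\mu$ is a multiple of $\ip\cdot e$. This gives \eqref{e}.

Suppose now that $\Lu$ does not vanish on $\g'$. We shall find a null vector $e$ that
lies in the radical of $\g'$ and satisfies \eqref{e}. Let $M\neq0$ be the span of the
products $y\cdot x$ with $y\in\g'$, $x\in\g$. It is a left ideal by \eqref{flat}, and
$M^\perp$ is the common kernel of the $\Lu_y$, $y\in\g'$. These operators are
nilpotent, so Engel's theorem gives $M\cap M^\perp\neq0$. Hence $M\cap M^\perp$ is a
null line $\R e$, and it is a left ideal. In the notation of Section~\ref{s:prel}, write
\[
\Lu_x=(\mu(x),K_x,Nx),\qquad x\in\g .
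\]
For $y\in\g'$, nilpotency gives $\Lu_y=(0,0,Ny)$. In particular $N$ is not zero on $\g'$.

\medskip\noindent\textbf{Step 1: if $e\in\g'$, then $\Lu_e=0$.}
Let $p=Ne$, so that $\Lu_e=(0,0,p)$ and $[p,e]=(\mu(p)-|p|^2)e$. By \eqref{comm}, the
third component of $\Lu_{[p,e]}=[\Lu_p,\Lu_e]$ reads
\[
(\mu(p)-|p|^2)\,p=\mu(p)p+K_pp .
\]
Taking the scalar product with $p$ gives $|p|^4=0$.

\medskip\noindent\textbf{Step 2: $\mu$ vanishes on $e^\perp$.}
Otherwise there is $x\in e^\perp$ with $\mu(x)=1$. For $y\in\g'$ we have
$y\cdot x\in\R e$, and therefore, by \eqref{flat} and \eqref{comm},
\[
[x,y]\equiv\Lu_xy\pmod{\R e},\qquad N[x,y]=(1+K_x)Ny .
\]
By the first relation, the image $W$ of $\g'$ in $\g/\R e$ is invariant under $\Lu_x$.
By Step~1, $N$ induces a nonzero map $W\to\h$. By the second relation, this map
intertwines $\Lu_x$ with $1+K_x$, so these two operators share a complex eigenvalue.
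But the eigenvalues of $\Lu_x$ on $\g/\R e$ are $-1$ and those of $K_x$, so their real
parts are at most $0$, while those of $1+K_x$ have real part $1$. This is a
contradiction.

\medskip\noindent\textbf{Step 3: $e$ lies in the radical of $\g'$.}
By Step~2, $\mu=\la\ip\cdot e$ for some $\la\in\R$. Then
$\ip{x\cdot y}e=-\la\ip xe\ip ye$ is symmetric in $x$ and $y$, so $\g'\subset e^\perp$.
If $e\notin\g'$, then $\g'$ is Euclidean, and some timelike vector $t$ is orthogonal to
it. Lemma~\ref{Rt} gives $\Ru_t=0$, whence $t\in M^\perp\subset e^\perp$. This is
impossible for a timelike vector. So $e\in\g'$, and Step~1 completes the proof of
\eqref{e}.
\end{proof}

\section{The description of flat Lorentzian Lie algebras: proof of
Theorem~\ref{main}}\label{s:desc}

\subsection{The case of a nondegenerate derived ideal}\label{ss:nondeg}

By Proposition~\ref{dicho}, $\g=\tf\oplus\nf$ is of Milnor type with $\nf=\g'$. It only
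remains to put $\rho$ in normal form.

\begin{pr}\label{nondeg}
Let $\g=\tf\oplus\nf$ be a Lorentzian algebra of Milnor type with $\rho$ admissible. If
$\nf$ is Euclidean, then $\g$ is in $\GG_1$. If $\nf$ is Lorentzian, then $\g$ is in
$\GG_2$, with $\la=0$ and $n=0$.
\end{pr}

\begin{proof}
Let $\nf$ be Euclidean, and choose $e\in\tf$ with $\ip ee=-1$. The space $\nf$ is an
orthogonal sum of oriented planes, on the $j$-th of which $\rho(t)$ is $\theta_j(t)$
times the rotation by a right angle, with $\theta_j\in\tf^*$. Orient the planes so that
$\theta_j(e)\ge0$. On $\tf\cap e^\perp$, write $\theta_j=\ip\cdot{u_j}$ with
$u_j\in\tf\cap e^\perp$. Let $\df$ be the sum of the planes with $u_j\neq0$ and $Z_0$ the
sum of the others, each group being ordered by increasing $\theta_j(e)$. Let $\af$ be the
span of the $u_j$, and $Z_1$ its orthogonal complement in $\tf\cap e^\perp$. This is
Table~\ref{t1}.

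Let $\nf$ be Lorentzian, and choose an invertible $T\in\rho(\tf)$ by Lemma~\ref{inv}. If
$S$ is a Gram matrix of $\nf$, then $ST$ is an invertible antisymmetric matrix, so
$\det(ST)>0$. As $\det S<0$, we get $\det T<0$, and $T$ has a real eigenvalue $-c<0$.
Since $T^*=-T$, the number $c$ is an eigenvalue too. The two eigenspaces are totally
isotropic, so they are distinct null lines $\R e$ and $\R f$, and we may take
$\ip ef=1$. They are preserved by $\rho(\tf)$, which commutes with $T$. Thus
\[
\rho(t)e=\mu(t)e,\qquad\rho(t)f=-\mu(t)f,\qquad 0\neq\mu\in\tf^* .
\]
Put $\df=\nf\cap\{e,f\}^\perp$ and $\A=\ker\mu$, and let $u\in\tf$ be the vector
orthogonal to $\A$ with $\mu(u)=1$. The nonzero brackets are $[u,e]=e$, $[f,u]=f$ and
$[t,d]=\rho(t)d$ for $t\in\tf$, $d\in\df$. This is Table~\ref{t2} with $\la=0$, $n=0$.
\end{proof}

\subsection{The case of a degenerate derived ideal}\label{ss:deg}

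\begin{pr}\label{double}
Let $\g$ be a flat Lorentzian Lie algebra with $\g'$ degenerate. There are null vectors
$e,f$ with $\ip ef=1$ and an orthogonal splitting $\h=\{e,f\}^\perp=\df\oplus\af$ such
that $[e,\h]=0$ and, for $x,y\in\h$,
\begin{equation}\label{br}
\begin{gathered}
{[f,e]}=\la e,\qquad [f,x]=(F+A)x+\ip wx e,\\
[x,y]=K_xy-K_yx+\ip{(A-A^*)x}y e .
\end{gathered}
\end{equation}
Here $\la\in\R$, $w\in\af$, and:
\begin{enumerate}
\item[$(i)$] there is an admissible $\rho:\af\to\so(\df)$ such that, for $d\in\df$ and
$a\in\af$, the operator $K_{d+a}$ is $\rho(a)$ on $\df$ and zero on $\af$;
\item[$(ii)$] $F\in\so(\h)$ and $A\in\End(\h)$ preserve $\df$ and $\af$, and commute with
every $K_x$;
\item[$(iii)$] $\rho((F+A)\af)=0$ and $[F,A]=A^2-\la A$.
\end{enumerate}
Conversely, all such data define a flat Lorentzian Lie algebra.
\end{pr}

\begin{proof}
Take $e$ and $\la$ as in \eqref{e}, and any null $f$ with $\ip ef=1$. Then
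\[
\Lu_e=0,\qquad \Lu_x=(0,K_x,Ax)\quad(x\in\h),\qquad \Lu_f=(\la,F,w),
\]
for some $w\in\h$, and the brackets are given by \eqref{br}. For a product of this
form, \eqref{flat} holds trivially when one argument is $e$. Put $D=F+A$ and
$[x,y]_\h=K_xy-K_yx$. By \eqref{comm}, the remaining cases of \eqref{flat} are
\begin{align}
K_{[x,y]_\h}&=[K_x,K_y], & A[x,y]_\h&=K_xAy-K_yAx,\label{de1}\\
K_{Dx}&=[F,K_x], & ADx&=(F+\la)Ax-K_xw.\label{de2}
\end{align}
These equations follow at once from $(i)$--$(iii)$ and $w\in\af$, which proves the
converse.

We now solve them. The left equation of \eqref{de1} says that the product $K_xy$ makes
$\h=e^\perp/\R e$ a flat Euclidean Lie algebra. This structure does not depend on $f$,
and Corollary~\ref{milnor} gives $(i)$. By Lemma~\ref{inv}, there is $a_0\in\af$ such
that $K_{a_0}$ has kernel $\af$ and image $\df$.

We have $Aa_0\equiv-a_0\cdot f$ modulo $\R e$. Replacing $f$ by $f+d-\frac12|d|^2e$,
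with $d\in\df$, therefore replaces $Aa_0$ by $Aa_0-K_{a_0}d$. So we can choose $f$ such
that
\[
Aa_0\in\af .
\]
For $a\in\af$, the right equation of \eqref{de1} gives $K_{a_0}Aa=K_aAa_0=0$. Hence
$A\af\subset\af$. For $a\in\af$ and $d\in\df$, it gives $AK_ad=K_aAd$. Hence $A$ commutes
with every $K_x$, and it preserves $\df=\im K_{a_0}$.

By Proposition~\ref{solv}, $\Lu_{[f,x]}$ is nilpotent, so $K_{Dx}=0$. Thus $\rho(D\af)=0$
and, by \eqref{de2}, $[F,K_x]=0$. In particular $F$ preserves the kernel and the image of
$K_{a_0}$, which proves $(ii)$. Finally, the right equation of \eqref{de2} at $x=a_0$
gives $K_{a_0}w\in\af\cap\df=0$. So $w\in\af$, and that equation becomes
$AD=(F+\la)A$, that is, $[F,A]=A^2-\la A$.
\end{proof}

\begin{pr}\label{35}
The algebras defined by the data of Proposition~\ref{double} are exactly the members of
$\GG_3$ when $\la=0$, and exactly the members of $\GG_5$ when $\la\neq0$.
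\end{pr}

\begin{proof}
For $\la=0$, let $F_1,A_1$ and $F_2,A_2$ be the restrictions of $F,A$ to $\df$ and to
$\af$. Then \eqref{br} and $(i)$--$(iii)$ are Table~\ref{t3}.

Let $\la\neq0$. By Lemma~\ref{FA}, the last equation of $(iii)$ is equivalent to
$A^2=\la A$ and $[F,A]=0$. Put $\df_1=\df\cap\ker A$ and $\af_1=\af\cap\ker A$, and let
$\df_2$, $\af_2$ be their orthogonal complements in $\df$, $\af$. The relation
$A(A-\la)=0$ says that
\[
Ad_2=\la d_2+Ud_2,\qquad Aa_2=\la a_2+Va_2\qquad(d_2\in\df_2,\ a_2\in\af_2)
\]
for some linear maps $U:\df_2\to\df_1$ and $V:\af_2\to\af_1$. The operators $F$ and $K_a$
are skew-symmetric and commute with $A$, so they preserve the four summands. Write
$F_i=F|_{\df_i}$, $G_i=F|_{\af_i}$ and $\rho_i(a)=\rho(a)|_{\df_i}$. The commutation
relations between $F$, $A$ and $K_a$ become
\[
UF_2=F_1U,\qquad VG_2=G_1V,\qquad U\rho_2(a)=\rho_1(a)U,\qquad [F_i,\rho_i(a)]=0 .
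\]
It remains to express $\rho(D\af)=0$. We have $\af=\af_1\oplus A\af_2$, where $A\af_2$ is
the $\la$-eigenspace of $A|_\af$. The operator $D=F+A$ acts as $G_1$ on the first
summand, and as the invertible operator $F+\la$ on the second. So
$D\af=G_1\af_1\oplus A\af_2$, and the condition is equivalent to
\begin{equation}\label{corr}
\rho(G_1a_1)=0\quad(a_1\in\af_1),\qquad
\rho(a_2)=-\la^{-1}\rho(Va_2)\quad(a_2\in\af_2).
\end{equation}
Hence $\rho$ is determined by its restriction to $\af_1$, and $\rho(\af)=\rho(\af_1)$.
Substitution in \eqref{br} gives Table~\ref{t5}. Conversely, given the parameters of that
table, the formulas above define $A$, $F$ and $\rho$ satisfying $(i)$--$(iii)$.
\end{proof}

Propositions~\ref{dicho} and \ref{nondeg}--\ref{35} prove assertions 1--3 of
Theorem~\ref{main}.

\subsection{The converse}\label{ss:conv}

This subsection is not needed for the exhaustiveness of the list. The members of $\GG_3$
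and $\GG_5$ are flat by Propositions~\ref{double} and \ref{35}. Those of $\GG_1$ are of
Milnor type, with $\nf=\df\oplus Z_0$. Exchanging $e$ and $f$ in Table~\ref{t6} gives
Table~\ref{t5} with $\la=-\alpha$, $\df_2=\af_2=0$, $w=0$, $F_1=E_1$ and $G_1=E_2$.

For the two remaining families we use, for $z\in\af$, the isometric change of frame
\[
a'=a-\ip az e\quad(a\in\af),\qquad f'=f+z-\tfrac12|z|^2e,
\]
which leaves $e$ and the other summands fixed.

In Table~\ref{t2}, take $z=n-\la u$. Direct substitution gives, for $a\in\A$ and
$d\in\df$,
\[
[f',e]=[f',d]=[f',a']=[u',a']=0,\qquad [u',e]=e,\qquad [f',u']=f',
\]
and the action on $\df$ is unchanged. So the algebra is of Milnor type, with
$\nf=\R e\oplus\R f'\oplus\df$.

In Table~\ref{t4}, take $z=g$. Then $[f',a']=(F_2a)'$, and the conditions of the table
show that $(F_2a)'$ centralizes $\df\oplus\bb$. So the algebra is of Milnor type, with
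\[
\tf=\R e\oplus\R f'\oplus(\ker F_2)',\qquad \nf=\df\oplus\bb\oplus(\im F_2)' .
\]
It is therefore flat. Its derived ideal lies in the Euclidean space $\nf$, so it belongs
to $\GG_1$ by assertion~1.

\subsection{Why Table~\ref{t5} has to be corrected}\label{ss:example}

Table~5 of \cite{B} imposes the extra condition $\rho_i\circ V=0$, which makes the bracket
$[\af_2,\df_i]$ vanish. The condition arises at the end of the proof of
\cite[Proposition 4.4]{B}. There, the vanishing of $\rho$ on $(G_2+\la)a_2+Va_2$ is split
into its vanishing on each of the two terms, whereas only \eqref{corr} follows. The
difference matters only if $\df\neq0$ and $V\neq0$, so only in dimension at least six.

Let $X,Y$ be orthonormal, and let $J$ be the rotation by a right angle in a Euclidean
plane $\df$. On $\R e\oplus\df\oplus\R X\oplus\R Y\oplus\R f$, consider the brackets
\begin{equation}\label{ex}
[f,e]=e,\quad [f,Y]=X+Y,\quad [Y,X]=e,\quad [X,d]=Jd,\quad [Y,d]=-Jd .
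\end{equation}
This is the member of $\GG_5$ with $\la=1$, $\df_1=\df$, $\af_1=\R X$, $\af_2=\R Y$,
$VY=X$, $\rho_1(X)=J$, and all other data zero. Flatness can also be seen directly: we
have $\Lu_e=\Lu_d=0$ and
\[
\Lu_f=(1,0,0),\qquad \Lu_X=(0,J,0),\qquad \Lu_Y=(0,-J,X+Y),
\]
and the only nonzero commutator is $[\Lu_f,\Lu_Y]=\Lu_X+\Lu_Y$.

\begin{pr}
The Lie algebra \eqref{ex} is not isomorphic, even as an abstract Lie algebra, to any
member of the six families as printed in \cite{B}.
\end{pr}

\begin{proof}
The algebra \eqref{ex} is not unimodular. The kernel of $x\mapsto\tr\ad_x$ is
$\uf=e^\perp$, and $[\uf,\uf]=\df\oplus\R e$ has dimension three.

The members of $\GG_1$, $\GG_2$ and $\GG_4$ are of Milnor type, hence unimodular. So are
those of $\GG_3$: the relation $[F,A]=A^2$ gives $\tr A^k=0$ for $k\ge2$, so $A$ is
nilpotent and $\tr\ad_f=\tr A=0$. The family $\GG_6$ is contained in the part $V=0$ of
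$\GG_5$. It thus suffices to consider a six-dimensional member of $\GG_5$ with
$\rho_i\circ V=0$.

For such an algebra, $\uf=e^\perp$ and $[\uf,\uf]\subset\df_1\oplus\df_2\oplus\R e$. Each
$\df_i$ has even dimension by Lemma~\ref{inv}, and $\af_1\neq0$ if some $\df_i\neq0$. If
$\dim[\uf,\uf]=3$, then one $\df_i$ is a plane and the other is zero, so $U=0$. We must
then have $V\neq0$, since otherwise $[\uf,\uf]\subset\df_1\oplus\df_2$. As
$\dim\af_1+\dim\af_2=2$, it follows that $\af_1=V\af_2$. Hence $\rho_i=0$, which
contradicts admissibility.
\end{proof}

\section{The Kundt property}\label{s:kundt}

The next proposition completes the proof of Theorem~\ref{main}. We write $x^\ell$ for the
left-invariant vector field defined by $x\in\g$.

\begin{pr}
A flat Lorentzian Lie group of dimension at least two carries a nowhere vanishing null
vector field $\xi$ and a $1$-form $\eta$ such that $\nabla_\xi\xi=0$ and
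$\nabla_X\xi=\eta(X)\xi$ for every vector field $X$. If $\g'$ is Euclidean, $\xi$ can be
taken parallel.
\end{pr}

\begin{proof}
Suppose that $\g'$ is degenerate or Lorentzian. By Proposition~\ref{dicho} and the proof
of Proposition~\ref{nondeg}, some null vector $e\in\g'$ spans a left ideal and satisfies
$\Lu_e=0$. Take $\xi=e^\ell$. If $\g'=0$, then $\Lu=0$, and every left-invariant null
field is parallel.

Suppose finally that $\g'$ is Euclidean and nonzero. By Proposition~\ref{dicho}, $\Lu$
vanishes on $\g'$, and $t^\ell$ is parallel for a unit timelike $t\perp\g'$. Let $Z$ be
the right-invariant field defined by a nonzero $z\in\g'$. Its value at $\gamma\in G$ is
the left translate of $\mathrm{Ad}_{\gamma^{-1}}z\in\g'$. So $Z$ is nowhere zero,
spacelike and orthogonal to $t^\ell$, and $\nabla_Zx^\ell=0$ for all $x\in\g$. Hence
\[
\nabla_{x^\ell}Z=\nabla_Zx^\ell+[x^\ell,Z]=0 .
\]
Thus $Z$ is parallel, $|Z|$ is locally constant, and $\xi=|Z|\,t^\ell+Z$ is a parallel
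null field.
\end{proof}

\section{Conclusion}\label{s:concl}

A flat Lorentzian Lie algebra is of Milnor type when its derived ideal is nondegenerate,
and is a double extension of a flat Euclidean Lie algebra, in the original sense of
\cite{AM}, when its derived ideal is degenerate. The generalized double extensions of
\cite{B} are therefore not needed for the description. As in \cite{B}, the result lists
all the algebras but does not decide when two choices of parameters give isometrically
isomorphic ones. The correction of Table~\ref{t5} has no effect on the lists in
dimensions three and four given there.

\section{The tables}\label{s:tables}

In Table~\ref{t1}, $\ip ee=-1$. In the other tables, $e$ and $f$ are null and
$\ip ef=1$. The remaining summands are Euclidean, possibly zero, and orthogonal to each
other and to $e$ and $f$. Brackets not determined by the listed ones are zero. Unless
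stated otherwise, $a$ ranges over $\af$ and $d$ over $\df$, and likewise with indices.

\renewcommand{\arraystretch}{1.35}
\newcommand{\model}[5]{%
\begin{center}\begin{minipage}{\linewidth}\centering
\begin{tabular}{|l|>{\raggedright\arraybackslash}p{0.78\linewidth}|}\hline
Space & #1\\\hline Brackets & #2\\\hline Parameters & #3\\\hline
\end{tabular}
\captionof{table}{#4}\label{#5}
\end{minipage}\end{center}}

\model{$\R e\oplus\af\oplus\df\oplus Z_0\oplus Z_1$, with orthonormal bases
$(e_i,f_i)_{i=1}^r$ of $\df$ and $(z_j,\bar z_j)_{j=1}^s$ of $Z_0$.}
{$[e,e_i]=\la_if_i$, \ $[e,f_i]=-\la_ie_i$, \ $[e,z_j]=\mu_j\bar z_j$, \
$[e,\bar z_j]=-\mu_jz_j$,\newline
$[a,e_i]=\ip a{u_i}f_i$, \ $[a,f_i]=-\ip a{u_i}e_i$.}
{$0\le\la_1\le\dots\le\la_r$; \ $0\le\mu_1\le\dots\le\mu_s$; \ nonzero vectors
$u_1,\dots,u_r$ spanning $\af$.}
{The family $\GG_1$.}{t1}

\model{$\R e\oplus\df\oplus\A\oplus\R u\oplus\R f$, with $u\neq0$ and
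$\af=\A\oplus\R u$.}
{For $a\in\A$: \ $[f,e]=\la e$, \ $[u,e]=e$, \ $[a,d]=\rho(a)d$, \
$[u,d]=\rho(u)d$,\newline
$[u,a]=\ip na e$, \ $[f,d]=(\la\rho(u)-\rho(n))d$, \ $[f,a]=\la\ip an e$,\newline
$[f,u]=f+n-\la u-\la^2|u|^2e$.}
{$\la\in\R$; \ $n\in\A$; \ $\rho:\af\to\so(\df)$ admissible.}
{The family $\GG_2$.}{t2}

\model{$\R e\oplus\df\oplus\af\oplus\R f$.}
{$[d,\tilde d]=\ip{(A_1-A_1^*)d}{\tilde d}e$, \
$[a,\tilde a]=\ip{(A_2-A_2^*)a}{\tilde a}e$ \ ($\tilde d\in\df$, $\tilde a\in\af$),\newline
$[a,d]=\rho(a)d$, \ $[f,d]=(F_1+A_1)d$, \ $[f,a]=(F_2+A_2)a+\ip aw e$.}
{$w\in\af$; \ $\rho:\af\to\so(\df)$ admissible;\newline
$A_1\in\End(\df)$, $A_2\in\End(\af)$, $F_1\in\so(\df)$, $F_2\in\so(\af)$, with\newline
$[F_1,\rho(a)]=[A_1,\rho(a)]=0$, \ $\rho((F_2+A_2)a)=0$, \ $[F_i,A_i]=A_i^2$.}
{The family $\GG_3$.}{t3}

\model{$\R e\oplus\df\oplus\af\oplus\bb\oplus\R f$, with $\bb\neq0$.}
{For $x\in\bb$: \ $[e,x]=E_1x$, \ $[a,d]=\rho_1(a)d$, \ $[a,x]=\rho_2(a)x$,\newline
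$[f,d]=F_1d$, \ $[f,a]=F_2a+\ip a{F_2g}e$, \ $[f,x]=F_3x$.}
{$g\in\af$; \ $\rho_1:\af\to\so(\df)$ admissible; \ $\rho_2:\af\to\so(\bb)$ linear with
commuting values;\newline
$F_1\in\so(\df)$, $F_2\in\so(\af)$, $F_3,E_1\in\so(\bb)$, with $E_1$ invertible,\newline
$[F_1,\rho_1(a)]=0$, \ $[F_3,\rho_2(a)]=[E_1,\rho_2(a)]=[F_3,E_1]=0$,\newline
$\rho_1(F_2a)=0$, \ $\rho_2(F_2a)=\ip{F_2a}gE_1$.}
{The family $\GG_4$.}{t4}

\model{$\R e\oplus\df_1\oplus\df_2\oplus\af_1\oplus\af_2\oplus\R f$.}
{$[f,e]=\la e$, \ $[a_1,d_i]=\rho_i(a_1)d_i$, \
$[a_2,d_i]=-\la^{-1}\rho_i(Va_2)d_i$,\newline
$[a_1,a_2]=-\ip{a_1}{Va_2}e$, \ $[d_1,d_2]=-\ip{d_1}{Ud_2}e$,\newline
$[f,d_1]=F_1d_1$, \ $[f,d_2]=(F_2+\la)d_2+Ud_2$,\newline
$[f,a_1]=G_1a_1+\ip{a_1}we$, \ $[f,a_2]=(G_2+\la)a_2+Va_2+\ip{a_2}we$.}
{$\la\neq0$; \ $w\in\af_1\oplus\af_2$; \ $\rho_i:\af_1\to\so(\df_i)$ admissible;\newline
$F_i\in\so(\df_i)$, $G_i\in\so(\af_i)$, $U:\df_2\to\df_1$, $V:\af_2\to\af_1$,
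with\newline
$[F_i,\rho_i(a_1)]=0$, \ $\rho_i(G_1a_1)=0$,\newline
$UF_2=F_1U$, \ $VG_2=G_1V$, \ $U\rho_2(a_1)=\rho_1(a_1)U$.}
{The family $\GG_5$, corrected. Table 5 of \cite{B} is the subfamily
$\rho_i\circ V=0$.}{t5}

\model{$\R e\oplus\df\oplus\af\oplus\R f$.}
{$[f,e]=\alpha f$, \ $[e,d]=E_1d$, \ $[e,a]=E_2a$, \ $[a,d]=\rho(a)d$.}
{$\alpha\neq0$; \ $\rho:\af\to\so(\df)$ admissible;\newline
$E_1\in\so(\df)$, $E_2\in\so(\af)$, with $[E_1,\rho(a)]=0$ and $\rho(E_2a)=0$.}
{The family $\GG_6$.}{t6}

\end{document}
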